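# A short proof of the classification of Bruhat orders on parabolic quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newton proved that the Bruhat order on a nontrivial parabolic quotient of an irreducible Coxeter system determines the system and the parabolic subgroup, with five kinds of exception. We give a much shorter proof by studying one lowest element at which two Coxeter structures on the same poset disagree. The proof also works in infinite rank.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with matrix $m$, and let $J\subseteq S$. The *diagram* $\Gamma$ of $(W,W_J)$ is the Coxeter graph with $J$ coloured white and $S\setminus J$ black. An edge is *light* if its label is $3$, and *heavy* otherwise. Write $P(\Gamma)$ for the set $W^J$ of minimal representatives of $W/W_J$, with the Bruhat order. As in [N, §2.4], two pairs are isomorphic when their diagrams are.

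**Theorem.** *Let $\Gamma,\Delta$ be connected diagrams of finite rank. Then $P(\Gamma)\cong P(\Delta)$ if and only if $\Gamma\cong\Delta$, or both diagrams are entirely white, or they form one of these pairs:*

1. $(I_2(n),A_1)$ *and* $(A_{n-1},A_{n-2})$, $n\ge4$;
2. $(B_n,B_{n-1})$ *and* $(A_{2n-1},A_{2n-2})$, $n\ge3$;
3. $(B_n,B_{n-1})$ *and* $(I_2(2n),A_1)$, $n\ge3$;
4. $(B_n,A_{n-1})$ *and* $(D_{n+1},A_n)$, $n\ge3$;
5. $(H_3,H_2)$ *and* $(D_6,D_5)$.

*In arbitrary rank the same holds with $n=\infty$ allowed in (1) and (4), where the type $A$ path becomes a one-way infinite path.*

**Previous work.** Coulembier [C] proved the theorem for finite Weyl groups, using the tree of elements whose lower interval is a chain. Newton [N, Theorem 1] proved it in finite rank, and I know of no other proof. He described this tree, singled out its *simple* elements, and showed how to recover the diagram once the type of each element is known [N, §3]. The difficulty is that a poset isomorphism need not preserve simple elements. He resolves it through fourteen intermediate statements, several with nested case distinctions [N, §4].

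**What is new.** Section 6 replaces that analysis. We take a lowest element that is simple for only one of the two diagrams. A cut-vertex argument, independent of the sizes of the labels, shows that each diagram has a single black vertex, at the end of a pendant path of type $A$. One diagram must then contain a second copy of that path. This leaves one symmetry and three short cases. The extension to infinite rank also appears to be new.

The tools in Proposition 3, Lemma 4 and Propositions 6 and 7 are versions of Newton's, and the symmetry in Step 3 is his "basket case". We prove all of them here, mostly from one recursion for covering relations. No result of [C] or [N] is assumed.

## 2. Elementary rules

The poset is a point exactly when the diagram is entirely white. From now on, diagrams are connected and have a black vertex. The group $W$ acts on $P=W^J=W/W_J$. We use three textbook facts; see [BB, §§2.2, 2.4, 2.5] for the first two and [AB, §2.3] for the third.

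* **Lifting.** $P$ is graded by length, with least element $e$. A generator $s$ either fixes $x$ or sends it to the product $sx$, which covers $x$ or is covered by $x$. We then say that $s$ *raises* or *lowers* $x$. The maps $x\mapsto\max(x,sx)$ and $x\mapsto\min(x,sx)$ preserve order.
* **Subwords.** $x\le w$ if and only if a given reduced expression of $w$ contains one of $x$ as a subword.
* **Orbits.** Suppose no element of $I\subseteq S$ lowers $x$, and let $I_0$ consist of those that fix $x$. Then $d\mapsto dx$ is an equivariant, order-preserving bijection from $(W_I)^{I_0}$ to the orbit $W_Ix$, and $\ell(dx)=\ell(d)+\ell(x)$.

By the first fact, a generator that moves $x$ to another element of $W_Ix$ belongs to $I$.

A *word* of $x$ is a reduced expression read from right to left. Thus it lists generators that successively raise $e$ to $x$. We write $[s_1\dots s_n]=s_n\cdots s_1$.

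**(R1)** *If $s$ raises $x$, $x\le w$ and $sx\not\le w$, then $s$ raises $w$. In particular, if $r\ne s$ both raise $x$, then $s$ raises $rx$.*

Indeed, $sx\le\max(w,sw)$.

**(R2)** *If $s$ raises $x$, the lower covers of $sx$ are $x$ and the elements $sy$, where $y$ is a lower cover of $x$ raised by $s$.*

These are lower covers by lifting. If $u\neq x$ is a lower cover of $sx$, then $\min(u,su)\le x$, so $s$ lowers $u$ to a lower cover of $x$.

**(R3)** *If $r\ne s$ commute, then $s$ behaves in the same way (raising, fixing or lowering) at $x$ and at $rx$. If $r$ raises $x$ and $s$ fixes $x$, the $\langle r,s\rangle$-orbit of $x$ is a chain $x<rx<srx<\cdots$ with $m(r,s)$ elements.*

This is the description of orbits in rank two. Induction along a word, using (R1) and (R3), gives:

**(R4)** *Suppose $s$ does not occur in a word of $x$. If $s$ is white and adjacent to no letter of the word, it fixes $x$. Otherwise it raises $x$.*

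Call $y$ a *child* of $x$ if $x$ is its only lower cover. We use *sibling*, *ancestor* and *descendant* accordingly, always in the strict sense. A child is lowered by exactly one generator, its *label*. From (R2) and (R3) we get:

**(R5)** *The children of $x$ are the elements $sx$ such that $s$ raises $x$ but raises no lower cover of $x$. If $x$ is itself a child, such an $s$ is adjacent to the label of $x$.*

## 3. The tree

Let $C$ be the rooted tree consisting of $e$ and its descendants. It depends only on the poset. The children of $e$ are the black vertices. Each element of $C$ has a unique word, which is a walk in the diagram starting at a black vertex.

For $w\in C$, say that $b$ *flanks* $w$ if $b$ is a sibling of $w$ or of an ancestor of $w$. Induction on $w$, using (R1) and (R5), proves the first assertion below. The second follows from (R4).

**Lemma 1.** *The children of $w\in C$ and the elements flanking $w$ have distinct labels, and these are exactly the generators raising $w$. They include every vertex that is outside the word of $w$ and adjacent to one of its letters.* ∎

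A *track* is an induced path $s_1\dots s_j$ in the diagram whose only black vertex is $s_1$. By (R4) and (R5), it is the word of an element of $C$. We call these elements *simple*. Every vertex ends a track, namely a shortest path to it from the set of black vertices.

**Lemma 2.** *Let $s_1\dots s_j$ be a track, and let $l$ be least such that all edges of $s_l\dots s_j$ are light. Let $v$ have a word consisting of this track followed by letters that are off the track and commute with $s_1,\dots,s_{j-1}$. Suppose $s_jv$ is a child of $v$.*

*Then $s_jv$ has a child labelled $s_{j-1}$ if and only if $l<j$. This child and its descendants form a chain labelled $s_{j-1},\dots,s_l$.*

*Proof.* Put $w_{j+1}=v$ and $w_i=s_iw_{i+1}$. Suppose we have reached $w_{i+1}$ through successive children, where $1\le i<j$. By (R3), $s_i$ fixes $[s_1\dots s_{i+1}]$ if the edge $s_is_{i+1}$ is light, and raises it otherwise. It does the same to $w_{i+2}$, because it commutes with all the later letters.

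If the edge is heavy, $s_i$ therefore labels no child of $w_{i+1}$. If it is light, $w_{i+2}<w_{i+1}<w_i$ is a whole $\langle s_i,s_{i+1}\rangle$-orbit. Then $w_i$ is a child of $w_{i+1}$ and is fixed by $s_{i+1}$. The neighbours of $s_i$ off the track raise $w_{i+1}$ by (R4). So only $s_{i-1}$ can label a child of $w_i$. ∎

**Proposition 3.** *A simple element $x=[s_1\dots s_n]$ has a nonsimple child exactly when its last edge $s_{n-1}s_n$ is heavy. This child is unique, is labelled $s_{n-1}$, and is called the **turn** of $x$. The descendants of the turn form two possibly empty branches of $C$, each a chain starting at a child of the turn:*

* *the **return**, labelled $s_{n-2},\dots,s_l$, where $l$ is least such that all edges of $s_l\dots s_{n-1}$ are light;*
* *the **zigzag**, labelled $s_n,s_{n-1},s_n,\dots$, with $m(s_{n-1},s_n)-4$ elements.*

*Proof.* By (R4) and (R5), a child of $x$ either extends the track or is labelled $s_{n-1}$. The $\langle s_{n-1},s_n\rangle$-orbit of $[s_1\dots s_{n-2}]$ is a chain with $m(s_{n-1},s_n)$ elements, of which $x$ is the third. By (R5), each later element is a child of the preceding one. These are the turn and the zigzag.

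Neighbours of $s_{n-1}$ or $s_n$ off the track raise $x$ and all later elements of this orbit, so they label no further children. The generator $s_{n-2}$ fixes or raises $x$, as in the proof of Lemma 2. By (R1) and (R3) it raises the turn and the whole zigzag, so it labels no child of a zigzag element. Finally, Lemma 2 with $j=n-1$ and $v=x$ gives the return. ∎

In particular, an element of $C\setminus\{e\}$ is simple exactly when its label does not occur earlier in its word.

## 4. The exceptional isomorphisms and three counts

**Chains.** $P$ is a chain if and only if $C$ is. Indeed, if a rank of $P$ has one element, all elements of the next rank are its children.

By Proposition 3, $C$ is a chain exactly when the diagram is a single track (possibly infinite), only its last edge can be heavy, and the return or the zigzag is empty. These diagrams are $(A_n,A_{n-1})$, $(B_n,B_{n-1})$ and $(I_2(n),A_1)$, with $n=\infty$ allowed in the first and last. The chains have $n+1$, $2n$ and $n$ elements respectively. This proves the theorem for chains, and gives (1)–(3).

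**Pair (4).** Realize $B_n/A_{n-1}$ as the sign vectors $(\epsilon_1,\dots,\epsilon_n)$, with finitely many minus signs if $n=\infty$. The white generators swap adjacent coordinates, and the black generator $s$ negates $\epsilon_1$.

Adjoining $\epsilon_0=\prod_{i\geq1}\epsilon_i$ identifies this set with $D_{n+1}/A_n$. Now $s$ is replaced by two generators: the swap of $\epsilon_0,\epsilon_1$ and the negated swap. On each vector, one of these acts as $s$ and the other acts trivially. So the two rank functions, which are distances from $e$, agree.

The covers agree by induction using (R2). The only point to check is this. Name the two new generators $t,t'$ so that $sx=tx>x$. Then a lower cover of $x$ raised by $s$ is raised by $t$. Otherwise $t'$ would raise it, which contradicts (R1) because $t'$ fixes $x$.

**Pair (5).** The table gives three actions, read upwards from $e$. A letter denotes an edge, and $\{a,b\}$ denotes a square with sides labelled alternately $a,b$. Generators not shown at a point fix it. The first vertex of each diagram is black.

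| Pair | Diagram | Action |
|---|---|---|
| $(B_3,A_2)$ | $p\overset4-q-a$ | $p\ q\ \{p,a\}\ q\ p$ |
| $(H_3,H_2)$ | $a-p\overset5-q$ | $a\ p\ q\ p\ \{a,q\}\ p\ q\ p\ a$ |
| $(D_6,D_5)$ | $1-2-3-4$, with $5,6$ joined to $4$ | $1\ 2\ 3\ 4\ \{5,6\}\ 4\ 3\ 2\ 1$ |

The Coxeter relations hold, since each orbit of two generators $r,s$ is a point, a path with $m(r,s)$ points, or the square. The white generators fix the first point, and the sizes $8,12,12$ are the indices of the parabolic subgroups. So these are the coset actions. In each, any two elements of consecutive ranks are already joined. Hence the last two posets are isomorphic.

**Lemma 4.**

(a) *Let $s_1\dots s_ja$ and $s_1\dots s_jb$ be distinct tracks with light last edges. Let $l$ be least such that all edges of $s_l\dots s_j$ are light. Then $v=[s_1\dots s_jab]$ has $j-l+1$ descendants.*

(b) *Let $s_1\dots s_kqa$ be a track with $m(s_k,q)=4$ and all other edges light. Then $v=[s_1\dots s_kqs_ka]$ has $2$ descendants.*

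(c) *Let $s_1\dots s_kq$ be a track with $k\ge2$, $m(s_k,q)=5$ and all other edges light. Then $v=[s_1\dots s_kqs_kqs_{k-1}]$ has $4$ descendants.*

*Proof.* (a) Put $x=[s_1\dots s_j]$. The lower covers of $v$ are $ax$ and $bx$, and $s_j$ fixes both. By (R3), $s_jv$ is a child of $v$ and is fixed by $b$. Every other generator raising $v$ raises $ax$ or $bx$, by (R3) and (R4). So $v$ has no other child.

If $a,b$ commute, then $a$ also fixes $s_jv$; otherwise $a$ raises $v$. The remaining neighbours of $s_j$ off the track raise $v$. Hence only $s_{j-1}$ can label a child of $s_jv$, and Lemma 2 applies.

(b), (c) Let $I$ consist of the last three letters of the track. The orbit $W_Iv$ is the first or second action in the table, with $v$ at the top of the square. By (R5), the $2$ or $4$ elements above $v$ in this orbit are successive children.

A generator $r\notin I$ gives no further child. If $r$ commutes with $I$, it behaves in the same way on the whole orbit. Otherwise it raises a lower cover of $v$: use (R4) if $r$ is off the track, and the return of Proposition 3 if it is on the track. By (R1) it then raises $v$ and all elements of the orbit above $v$. ∎

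## 5. Comparing two diagrams

**Lemma 5.** *Let $sx$ be a child of $x$, and let $s'\ne s$ raise $x$. The orbit $O=\langle s,s'\rangle x$ has two elements at each height $i$ above $x$, for $1\le i<m(s,s')$. Every common cover of these two elements lies in $O$. In particular, the common covers of $sx$ and $s'x$ are $s'sx$ and $ss'x$.*

*Proof.* The orbit is a copy of the dihedral group. Call the two elements $y_i,y_i'$, where $y_1=sx$, $y_2=s'sx$, and so on. By (R2) and induction, all lower covers of $y_i$ lie in $O$.

Let $w$ cover $y_i$ and $y_i'$, and let $r$ lower $w$. By (R2), either $r$ lowers $y_i$, or $rw=y_i$ and $ry_i'$ is a lower cover of $y_i$. In both cases $r$ moves an element within $O$, so $r\in\{s,s'\}$. Thus $r$ raises one of $y_i,y_i'$. By (R2) that element is $rw$, so $w\in O$. ∎

Now suppose $P=P(\Gamma)=P(\Delta)$. The tree $C$ has a $\Gamma$-labelling $\lambda$ and a $\Delta$-labelling $\mu$. We write $m$ for both Coxeter matrices.

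**Proposition 6.**

**(M)** *If $b$ flanks $y\in C$, then $m(\lambda b,\lambda y)=m(\mu b,\mu y)$.*

**(E)** *Let $w,w'\in C$ be incomparable and have the same label $s$ in one labelling. Suppose $s$ labels no other element lying below exactly one of them. Then $w,w'$ also have equal labels in the other labelling.*

Note that (E) applies to any two distinct simple elements with the same label.

*Proof.* (M) Let $x$ be the parent of $y$, and put $s=\lambda y$, $s'=\lambda b$. Define a *ladder* to be a sequence of two-element subsets of $P$ such that:

* the first is $\{y,v\}$, where $v$ covers $x$ and $v\ge b$;
* each element of a later set covers both elements of the preceding set.

This notion depends only on the poset. It therefore suffices to show that the supremum of the lengths of ladders is $m(s,s')-1$. Lifting gives $s'x\ge b$, so the orbit $O$ of Lemma 5 supplies a ladder of that length.

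Conversely, take a ladder of length at least two. Let $w$ be in its second set, and let $r$ lower $w$. If $rw\ne y$, then $r$ lowers $y$ by (R2), so $r=s$. As $s$ raises $v$ by (R1), this gives $w=sv$. So for at least one of the two choices of $w$ we have $rw=y$, and then $v=rx$ by (R2).

Now $\min(b,rb)\le x$ but $b\not\le x$. Hence $r$ lowers $b$, and $r=s'$. The ladder thus starts in $O$, and it stays there by Lemma 5.

(E) For $u,u'\in C$, let $L(u,u')$ be the least rank of a common upper bound in $P$. In either labelling, this is the least length of a sequence of generators containing both words as subwords. One inequality is the subword property. For the other, apply the maps $x\mapsto\max(x,rx)$ to $e$ along the sequence.

Let $u,u'$ be the parents of $w,w'$. The words of $w,w'$ are $\mathbf{ca}s$ and $\mathbf{cb}s$, with $s$ absent from $\mathbf a$ and $\mathbf b$. Given a sequence containing $\mathbf{ca}$ and $\mathbf{cb}s$, delete every $s$ after the earliest occurrence of the subword $\mathbf c$, and append one $s$. This shows $L(w,w')\le L(u,w')$. Likewise $L(w,w')\le L(w,u')$.

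If the words in the other labelling ended in different letters, deleting the last letter of a shortest sequence containing both would contradict one of these inequalities. ∎

Call an element of $C$ a *mismatch* if it is simple for exactly one of the two labellings.

**Proposition 7.** *If there is no mismatch, then $\Gamma\cong\Delta$.*

*Proof.* By (E), the rule $\lambda x\mapsto\mu x$ for simple $x$ defines a bijection of vertices. It preserves colours. By symmetry, it suffices to show that it preserves $m(s,s')$ for adjacent $s,s'$ in $\Gamma$.

Choose a simple $x$ of least rank with label in $\{s,s'\}$, say $\lambda x=s$. If $s'$ raises the parent of $x$, it labels an element flanking $x$. That element is simple, since $s'$ does not occur earlier in its word, and (M) applies.

Otherwise $s'$ fixes the parent, and $y=s'x$ is a simple child of $x$. Count the nonsimple elements whose highest simple ancestor is $y$. There are none if $ss'$ is light. Otherwise there are $m(s,s')-3+d$, where $d$ is the number of consecutive light edges at the end of the track of $x$. Both labellings give the same $d$, since heavy edges of a track are recognized by their turns. Hence they give the same $m(s,s')$. ∎

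## 6. A lowest mismatch

It remains to treat the case where $C$ is not a chain and a mismatch exists. Choose a mismatch $x$ of least rank. Exchanging the diagrams if necessary, assume that it is $\Delta$-simple. Its parent $y$ is then simple in both labellings, and $x$ is the $\Gamma$-turn of $y$. For some $k\ge1$, the path from $e$ to $x$ is labelled as follows.

$$
\begin{array}{c|ccccc}
 & z_1&\cdots&z_k=z&y&x\\ \hline
\lambda& s_1&\cdots&s_k&q&s_k\\
\mu& t_1&\cdots&t_k&q'&u_k
\end{array}
$$

Put
$$\alpha=m(s_k,q)\ge4,\qquad \beta=m(q',u_k),\qquad \gamma=m(t_k,q').$$

A *tail* is a path $a_1\dots a_j$ with light edges in which $a_1,\dots,a_{j-1}$ meet no other edges of the diagram.

### Step 1. The cut vertex

*The only black vertices are $s_1$ and $t_1$, nothing flanks $z$, and $s_1\dots s_k$ and $t_1\dots t_k$ are tails. Every child of $z$ is simple in both labellings, and its $\Delta$-label is adjacent to $u_k$.*

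Let $Y$ be the component of $\Delta-t_k$ containing $q'$ and $u_k$. The key point is that **$Y$ has no black vertex**. Otherwise some track inside $Y$ ends at $u_k$. The corresponding element $w$ has $\lambda w=\lambda x=s_k$, by (E). The lowest element on the path to $w$ with $\Gamma$-label $s_k$ is $\Gamma$-simple. By (E) again, its $\Delta$-label is $\mu z=t_k$. But the track avoids $t_k$.

If $c\ne y$ is a child of $z$, then $\lambda c$ is adjacent to $s_k=\lambda x$. So $\mu c$ is adjacent to $u_k$ by (M). Thus all children of $z$ have $\Delta$-labels in $Y$. None of these labels is $t_{k-1}$, which is joined to $t_1$ in $\Delta-t_k$. So these children are $\Delta$-simple, and also $\Gamma$-simple by minimality. In particular $s_{k-1}s_k$ is light if $k\ge2$.

Let $b$ flank $z$. By Lemma 1 its $\Delta$-word is a walk from a black vertex that avoids $t_k$. Hence $\mu b$ has no neighbour in $Y$.

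Suppose that $\lambda b$ is adjacent to some $s_l$, and choose $b,l$ with $l$ largest. All edges of $s_l\dots s_k$ are light: if $s_{i-1}s_i$ were heavy with $l<i<k$, the $\Gamma$-turn of $z_i$ would contradict maximality. So
$$w=[s_1\dots s_k\,q\,s_k\dots s_l]$$
lies in $C$. By (M), $\mu w$ is adjacent to $\mu b$, so $\mu w\notin Y$. By Proposition 3, the $\Delta$-word of $w$ must follow a track of length $n\ge k+2$, turn, and return to some $t_j$. Comparing lengths gives $2n-j=2(k+1)-l$, so $j\ge l+2$.

The parent of $b$ is $e$ or some $z_i$ with $i\le l$, so $b$ flanks $z_j$. By (M), $\lambda b$ is adjacent to $s_j$. This contradicts maximality.

Consequently, for every $b$ flanking $z$, the label $\lambda b$ is adjacent to no $s_i$. So $b$ is a child of $e$, and by (M) $\mu b$ is adjacent to no $t_i$. By Lemma 1, every outside neighbour of $\{t_1,\dots,t_k\}$ therefore labels a child of $z$, and lies in $Y$. As $\Delta$ is connected, its vertex set is $\{t_1,\dots,t_k\}\cup Y$.

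Thus $t_1$ is its only black vertex, $e$ has only one child, and nothing flanks $z$. The assertion about tails follows from Lemma 1 and the absence of turns of $z_1,\dots,z_k$.

### Step 2. The second tail

By Proposition 3 for $\Gamma$, the descendants of $x$ now form two chains:

* the return $\rho=(\rho_1,\dots,\rho_{k-1})$, with $\Gamma$-labels $s_{k-1},\dots,s_1$;
* the zigzag $\zeta=(\zeta_1,\zeta_2,\dots)$, with $\alpha-4$ elements and $\Gamma$-labels $q,s_k,q,\dots$.

We prove three claims.

(i) *If $\beta\ge4$, the $\Delta$-turn of $x$ is $\zeta_1$.*

(ii) *The elements of $\rho$ are $\Delta$-simple. If their $\Delta$-labels are $u_{k-1},\dots,u_1$, then $u_1\dots u_k$ is a tail.*

(iii) *Every neighbour of $u_k$ is the $\Delta$-label of a child of $z$ or of $x$.*

An element $b$ flanking $w\in\rho$ is $\zeta_1$ or a $\Gamma$-simple sibling of $x$ or $y$. So $\lambda b$ lies outside the tail $s_1\dots s_k$. By (M),
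$$\mu b\text{ and }\mu w\text{ are not adjacent.}\tag{$*$}$$

No element of $\rho$ has $\Delta$-label $q'$. If $\gamma\ge4$, this is $(*)$ with $b$ the $\Delta$-turn of $y$. If $\gamma=3$, the first such element would have $k$ descendants labelled $t_k,\dots,t_1$, and $\rho$ is too short. This proves (i).

Suppose that $\rho$ contains a $\Delta$-turn. Since $\rho$ does not branch, this turn occurs at the first heavy edge beyond $u_k$. The $\Delta$-labels along $\rho$ then come back to $u_k$. If $\beta=3$ they continue to $q'$, which we have excluded. If $\beta\ge4$, we contradict $(*)$ with $b=\zeta_1$. So $\rho$ is $\Delta$-simple, and the edges of $u_k\dots u_1$ are light. Lemma 1 applied to $\rho_{k-1}$, together with $(*)$, shows that $u_1,\dots,u_{k-1}$ have no further neighbours. This proves (ii).

A sibling of $x$ is $\Gamma$-simple, so its $\Gamma$-label is not adjacent to $s_k$. By (M), its $\Delta$-label is not adjacent to $u_k$. Lemma 1 now gives (iii).

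### Step 3. Exchanging two tails

*If $z$ has more than one child, or if $\beta,\gamma\ge4$, then $\Gamma\cong\Delta$.*

Let $N$ be the set of $\Gamma$-labels of children of $z$. For $r\in N$, let $r'$ be the corresponding $\Delta$-label. By Step 1, $t_1\dots t_kr'u_k$ is a track. Its element $x_r$ has $\Gamma$-label $s_k$ by (E), so it is a lowest mismatch.

Suppose some $r\ne q$ exists. Then $y$ flanks $x_r$, so $\beta=\alpha\ge4$ by (M). By (i), $\zeta_1$ exists, so $\beta=\alpha\ge5$. The $\Delta$-turn $\zeta_1$ thus has a nonempty $\Delta$-zigzag. As $\zeta$ does not branch, its $\Delta$-return is empty, which means $\gamma\ge4$. Hence $\beta,\gamma\ge4$ under either hypothesis, and the same holds with any $x_r$ in place of $x$.

Counting $\zeta$ in both labellings gives
$$\alpha-4=\beta-3.$$
Let $x^*$ be the $\Delta$-turn of $y$. It is a lowest mismatch with the roles of the diagrams exchanged. By Step 2, $\Gamma$ has a second tail $v_1\dots v_k$, with $v_k=\lambda x^*$. Since $x^*$ flanks $\zeta_1$, (M) gives $m(q,v_k)=\gamma\ge4$. So $x^*$ satisfies the same hypothesis as $x$, and the mirror image of $m(q,v_k)=\gamma$ is $\beta=\alpha$. Therefore $\alpha=\beta=\infty$, and symmetrically $\gamma=m(q,v_k)=\infty$.

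This applies to every $r\in N$. By (E), all the $\Delta$-turns $x_r^*=[t_1\dots t_kr't_k]$ have the same $\Gamma$-label $v_k$. Using (i) and (iii) for $x^*$, we see that both tails of $\Gamma$ are attached precisely to $N$, by edges labelled $\infty$. Hence the exchange $\sigma:s_i\leftrightarrow v_i$ is an automorphism of the uncoloured Coxeter graph.

By Proposition 3, the $\Gamma$-words of elements of $C$ above $z$ consist of $s_1\dots s_kr$ with $r\in N$, followed either by letters outside both tails or by any initial segment of one of
$$s_k\dots s_1,\qquad s_krs_kr\cdots,\qquad v_k\dots v_1,\qquad v_krv_kr\cdots.$$
So applying $\sigma$ to all letters after the first $k$ defines an automorphism $\theta$ of the tree $C$.

The labellings $\lambda\theta$ and $\mu$ still satisfy (M) and (E), since those statements involve only labels strictly above $z$. Proposition 7 and Step 1 used only properties of the labelled trees, together with (M) and (E). They therefore apply to this new pair.

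By Step 1, a lowest mismatch for the new pair would be a turn at a heavy edge leaving a tail that starts at the black vertex. It would thus have $\lambda\theta$-word $s_1\dots s_krs_k$ or $\mu$-word $t_1\dots t_kr't_k$. But both words describe $x_r^*$, which is simple for neither labelling. So there is no mismatch, and $\Gamma\cong\Delta$.

### Step 4. The remaining cases

We may now assume that $y$ is the only child of $z$, and that $\beta=3$ or $\gamma=3$. We first note:
$$\text{if }k\ge2,\text{ every }\zeta_{2i}\text{ has }\Delta\text{-label }u_k.\tag{$**$}$$
Indeed, $\rho_1$ flanks $\zeta_{2i}$, so $\mu\zeta_{2i}$ is adjacent to $u_{k-1}$ by (M). By Lemma 1, the $\Delta$-word of $\zeta_{2i}$ avoids $u_{k-1}$, so it cannot reach $u_{k-2}$.

Throughout this step, common covers are identified by Lemma 5.

**Case A: $\beta\ge4$ and $\gamma=3$. This is impossible.**

The $\Delta$-turn $\zeta_1$ has a nonempty return, and $\zeta$ does not branch. So $\beta=4$, and $\zeta$ has $\Delta$-labels $q',t_k,\dots,t_1$. By $(**)$ we get $k=1$, and hence $\alpha=6$. By (iii), $q'$ is the only neighbour of $u_1$.

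As $C$ is not a chain, $x$ has a sibling $b$. It is simple in both labellings; call its labels $a,a'$. The edge $qa$ is light, since otherwise (M), applied to $x$ and the $\Gamma$-turn of $b$, would give an edge labelled $6$ at $u_1$. By (M) for $b$ and $\zeta_1$, the edge $q'a'$ is light too.

Let $v=ax=u_1b$ be the common cover of $x$ and $b$, and put $w=q'v$. By (R3) in $\Delta$, we have $b<v<w<u_1w$. By (R2), the lower covers of $w$ are $v$ and $\zeta_1$. The generator $u_1$ lowers the first and fixes the second. So $w$ has a child.

In $\Gamma$, the element $w$ is $aqx$ or $qax$. Both $s_1$ and $a$ raise $\zeta_1$, and $q$ raises $v$. Any other generator raising $w$ raises $v$, by (R4). So $w$ has no child, a contradiction.

**Case B: $\beta=3$ and $\alpha\ge5$. This gives pair (5).**

Here $\zeta_1$ is $\Delta$-simple; put $c=\mu\zeta_1$. Suppose $x$ has a sibling, with $\Delta$-label $a'$. By (M), $a'$ is adjacent to $c$. Hence $a'\neq t_k$, and $t_1\dots t_kq'a'c$ is a track. Its element has $\Gamma$-label $q$ by (E), and is flanked by $x$. So $m(u_k,c)=\alpha\ge5$. The $\Delta$-turn of $\zeta_1$ then has two children, labelled $c$ and $q'$, although $\zeta$ does not branch.

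So $x$ has no sibling. Thus $\gamma=3$ and $\Gamma$ is the path $s_1\dots s_kq$. Also $k\ge2$, because $C$ is not a chain.

If $\alpha\ge6$, then $\zeta_2$ is a $\Delta$-turn by $(**)$. Its return begins $q',t_k$, which contradicts $(**)$ for $\zeta_4$. So $\alpha=5$, and the edge $u_kc$ is light because $\zeta_1$ has no child.

The common cover of $\rho_1$ and $\zeta_1$ has $4$ descendants by Lemma 4(c) in $\Gamma$. It has $k+2$ descendants by Lemma 4(a) in $\Delta$. So $k=2$. Reading off the simple elements gives $(H_3,H_2)$ and $(D_6,D_5)$.

**Case C: $\beta=3$ and $\alpha=4$. This gives $\Gamma\cong\Delta$ or pair (4).**

Here $\zeta$ is empty, so all edges at $u_k$ are light by (iii). Let $D$ be the set of descendants of $y$ that are not $\ge x$. It is nonempty, because $C$ is not a chain.

Each $w\in D$ is flanked by $x$, so (M) gives $\lambda w\ne q$. Also $\lambda w\notin\{s_1,\dots,s_k\}$, since a return cannot cross the heavy edge $qs_k$. So $\lambda w$ is not adjacent to $s_k$, and $\mu w$ is not adjacent to $u_k$. In particular,
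$$\text{no element of }D\text{ has label }q\text{ or }q'.\tag{$\dagger$}$$

Suppose first that the only sibling of $x$ is the $\Delta$-turn $x^*$ of $y$. Then $\gamma=4$ by $(\dagger)$. So $\Delta$ is the path $t_1\dots t_kq'u_k\dots u_1$, whose only heavy edge is $t_kq'$, labelled $4$. The mismatch $x^*$ satisfies the same hypotheses with the diagrams exchanged. Hence $\Gamma$ has the same description, and $\Gamma\cong\Delta$.

Otherwise $x$ has a sibling $b$ that is simple in both labellings. By $(\dagger)$, both tracks of $b$ have light last edges. The common cover of $x$ and $b$ has $2$ descendants by Lemma 4(b) in $\Gamma$. By Lemma 4(a) in $\Delta$, it has $k+1$ descendants if $\gamma=3$, and one otherwise. So $k=1$ and $\gamma=3$.

In either labelling, a first heavy edge along a track in $D$ would produce a turn and a return to $q$ or $q'$, contrary to $(\dagger)$. Hence all elements of $D$ are simple in both labellings, and $s_1q$ is the only heavy edge on their tracks.

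Suppose two elements of $D$ were siblings, with parent of rank $j$. By Lemma 4(a), a common cover would have $j-1$ descendants according to $\Gamma$, and $j$ according to $\Delta$. So $D$ is a chain.

Therefore $\Gamma$ is a path $s_1\overset4-q-\cdots$ with $|D|+2$ vertices. The diagram $\Delta$ is a light path $t_1-q'-\cdots$ of the same length, with an extra leaf $u_1$ at $q'$. This is pair (4) with $n=|D|+2\ge3$, where $n=\infty$ is possible only in infinite rank.

Together with Section 4, this proves the theorem. ∎
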